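\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{prob}{Problem}

\begin{document}

\title{Total Colorings for Abelian Cayley Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove the conjecture of Khennoufa and Togni that all but finitely many of the 4-regular circulant graphs $C_n(1,s)$ have total chromatic number 5, and extend it to all connected 4-regular Cayley graphs of finite abelian groups. We also show that an abelian Cayley graph of any even degree $2k\geq 4$ has total chromatic number $2k+1$ when its generators satisfy no short relation.
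\end{abstract}


\section{Introduction}\label{sec:intro}

In a 2008 paper \cite{KT}, Khennoufa and Togni studied total colorings of circulant graphs, and conjectured that five colors suffice for all but finitely many of the 4-regular circulants $C_n(1,s)$. Since then the conjecture has been verified for a number of special families. In this paper we prove it in full.

A \textit{total coloring} of a simple graph $G$ assigns colors to its vertices and edges so that adjacent vertices get distinct colors, edges sharing a vertex get distinct colors, and no edge gets the color of one of its ends. The \textit{total chromatic number} $\chi''(G)$ is the least number of colors in such a coloring. If $G$ has maximum degree $\Delta$, then $\chi''(G)\geq\Delta+1$. We say $G$ is \textit{Type 1} if equality holds, and \textit{Type 2} if $\chi''(G)=\Delta+2$. See \cite{survey} for a survey.

Let $A$ be a finite abelian group and $S\subset A\setminus\{0\}$ a symmetric set. The \textit{Cayley graph} $\Cay(A,S)$ has vertex set $A$, with $g$ and $g'$ adjacent when $g-g'\in S$. The \textit{circulant} $C_n(s_1,\ldots,s_k)$ is the graph $\Cay(\Z/n,\{\pm s_1,\ldots,\pm s_k\})$.

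The Total Coloring Conjecture of Behzad and Vizing states that every graph is Type 1 or Type 2. Kostochka proved this for $\Delta=4$ \cite{Kos}, and Chen, Folz, and Shan recently proved it for all sufficiently large $\Delta$ \cite{CFS}. Telling the two types apart is a separate problem, which is NP-hard even for 4-regular bipartite graphs \cite{MS}. In a $(\Delta+1)$-coloring of a regular graph, every color must appear at every vertex, so there is no spare color with which to make corrections.

Our main result in Section \ref{sec:stairs} is that, in any even degree other than two, an abelian Cayley graph can fail to be Type 1 only if its generators satisfy a short relation.

\begin{theorem}\label{th:generic}
For every $k\geq2$ there is an $R$ with the following property. Let $s_1,\ldots,s_k$ generate a finite abelian group $A$, and suppose that $\sum_i m_is_i\neq0$ for all integers $m_1,\ldots,m_k$ with $0<\max_i|m_i|\leq R$. Then
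\[\chi''(\Cay(A,\{\pm s_1,\ldots,\pm s_k\}))=2k+1.\]
\end{theorem}

In particular, almost all circulants of any fixed even degree $2k\geq4$ are Type 1 (Corollary \ref{cor:random}). In Section \ref{sec:four} we deal with every possible short relation in degree four, and obtain the following.

\begin{theorem}\label{th:four}
Every connected 4-regular Cayley graph of a finite abelian group of order at least $10^{14}$ has total chromatic number 5. In particular, only finitely many of the graphs $C_n(1,s)$ with $1<s<n/2$ are Type 2.
\end{theorem}

The second sentence is the conjecture of Khennoufa and Togni. We have not tried to optimize the constant, and we do not determine the list of exceptions.

Let us compare this with earlier work. Khennoufa and Togni \cite{KT} showed that $C_n(1,s)$ is Type 1 when $5\mid n$ and $s\equiv\pm2\pmod 5$, and when $6\mid n$, $n\geq18$, and $3\nmid s$. Further families defined by divisibility conditions were found by Nigro, Adauto, and Sasaki \cite{NAS}, by Faria, Nigro, Preissmann, and Sasaki \cite{FNPS}, and by Navaneeth, Geetha, Somasundaram, and Fu \cite{NGSF}. Campos and de Mello \cite{CM} showed that $C_n(1,2)$ is Type 1 unless $n=7$, and Su, Tong, and Yang \cite{STY} showed that $C_n(1,3)$ is Type 1 unless $n\in\{7,8,12,13,17\}$. Cartesian products of two cycles are also known to be Type 1 \cite{TLYL}. To our knowledge, the conjecture was open even for prime $n$.

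Our main construction gives every generator but one a private pair of colors, and lets an occasional edge borrow a color from the remaining generator in order to correct parity. Corrections of this kind were used for edge colorings of abelian group actions by Weilacher \cite{W}, and for the standard grid by Greb\'ik and Rozho\v{n} \cite{GR} and by Bencs, Hru\v{s}kov\'a, and T\'oth \cite{BHT}. We also use the classical description of 3-colorings of a grid by height functions. The new point is that in a total coloring, a single borrowed edge both changes the parity of a cycle and absorbs a jump of the height function. This removes the need for divisibility conditions.


\section{Relation lattices and periodic colorings}\label{sec:prelim}

This section fixes notation and records two standard facts.

Let $d=k-1\geq1$. Let $A$ be an abelian group of order $n$ generated by $a_1,\ldots,a_d,b$, where the $2k$ elements $\pm a_1,\ldots,\pm a_d,\pm b$ are distinct, and let $G$ be the corresponding Cayley graph. We write points of the grid $\Z^k$ as $(x,y)$ with $x\in\Z^d$ and $y\in\Z$. Let $e_1,\ldots,e_d$ be the standard basis of $\Z^d$, and let $\sigma(x)=x_1+\cdots+x_d$.

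The \textit{relation lattice} $L$ is the kernel of the homomorphism
\[\Z^k\to A,\qquad (x,y)\mapsto x_1a_1+\cdots+x_da_d+yb.\]
It has index $n$ in $\Z^k$. This homomorphism is a covering map from the grid graph to $G$, so a total coloring of $G$ is the same thing as an $L$-periodic total coloring of the grid. We will pass freely between the two.

Edges corresponding to $b$ are \textit{vertical}, and all others are \textit{horizontal}. A \textit{column} is a coset of $\langle b\rangle$, an \textit{$i$-row} is a coset of $\langle a_i\rangle$, and an \textit{$i$-sheet} is a coset of $\langle a_i,b\rangle$. We regard an $i$-row as a cycle, formed by its $a_i$-edges. Rows or sheets with different indices $i$ count as different even when they are equal as sets.

The first fact will be used to make parity corrections.

\begin{lemma}\label{lem:join}
Let $W$ be a set of even size of vertices in a finite connected multigraph. Then there is a set of edges whose vertices of odd degree are exactly those in $W$.
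\end{lemma}

\begin{proof}
Split $W$ into pairs, join each pair by a path, and take the symmetric difference of these paths.
\end{proof}

The second concerns the dual lattice $L^*=\{\xi\in\R^k\mid \xi\cdot v\in\Z\text{ for all }v\in L\}$.

\begin{lemma}\label{lem:dense}
For each nonempty open $U\subset\R^k$ there is an $R$ such that $L^*$ meets $U$ whenever $L$ contains no $v$ with $0<\|v\|_\infty\leq R$.
\end{lemma}

\begin{proof}
Choose a real trigonometric polynomial $F$ on $\R^k/\Z^k$ which has positive integral and is negative outside the image of $U$. Let $R$ bound the sup norms of its frequencies. The average of $F$ over the finite group $L^*/\Z^k$ is the sum of its Fourier coefficients at the points of $L$. Under our hypothesis this is just the integral of $F$, so it is positive. Thus $L^*$ meets $U+\Z^k$, and since $\Z^k\subset L^*$, it meets $U$.
\end{proof}


\section{Colorings from staircases}\label{sec:stairs}

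Here we give our main construction, deduce Theorem \ref{th:generic} from it, and discuss the limits of our results.

\subsection{Proof of Theorem \ref{th:generic}}

Call a linear form $\lambda(x,y)=\alpha\cdot x+\beta y$ on $\R^k$ \textit{admissible} if for every $(x,y)\in L$, the number $\lambda(x,y)$ is an integer and
\begin{equation}\label{eq:adm}
\lambda(x,y)\equiv 3\sigma(x)+(6d+4)y \pmod{12}.
\end{equation}
It is enough to check this on a basis of $L$. Admissible forms have rational coefficients, and satisfy
\begin{equation}\label{eq:cong}
\lambda(x,y)\equiv\sigma(x)\pmod 2,\qquad \lambda(x,y)\equiv y\pmod 3\qquad\text{for }(x,y)\in L.
\end{equation}

Fix an admissible $\lambda$, and let
\[J=\{(x,j)\in\Z^d\times\Z\mid j\equiv\sigma(x)\ (\mathrm{mod}\ 2)\}.\]
By \eqref{eq:cong}, $L$ acts on $J$, with $v=(z,y)$ sending $(x,j)$ to $(x+z,j+\lambda(v))$. Let $N\subset\Z^d$ be the finite symmetric set of all vectors $u-u'+w$ with $u,u'\in\{0,e_1,\ldots,e_d\}$ and $w\in\{0,\pm e_1,\ldots,\pm e_d\}$. For $d=1$ we have $N=\{0,\pm1,\pm2\}$.

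A \textit{staircase} is a function $T:J\to\Z$ with the following properties.
\begin{enumerate}
\item[(S1)] $T(x\pm e_i,j+1)\geq T(x,j)+2$ for all $(x,j)\in J$ and all $i$.
\item[(S2)] $|T(x,j)-T(x',j')|\geq2$ for distinct $(x,j),(x',j')\in J$ with $x-x'\in N$.
\item[(S3)] $T(x+z,j+\lambda(v))=T(x,j)+y$ for all $(x,j)\in J$ and $v=(z,y)\in L$.
\end{enumerate}
Applying (S1) twice gives $T(x,j+2)\geq T(x,j)+4$. The grid vertices $(x,T(x,j))$ are called \textit{steps}. By (S3) they form an $L$-periodic set, and we also call their images in $A$ steps. The steps in $A$ correspond bijectively to the $L$-orbits in $J$.

The next lemma turns a staircase into a coloring, subject to a parity condition.

\begin{lemma}\label{lem:color}
Let $T$ be a staircase. Suppose each step in $A$ is assigned a \emph{direction} in $\{1,\ldots,d\}$ so that, for every $i$ and every $i$-row $C$, the number of steps of direction $i$ in $C$ has the same parity as $|C|$. Then $G$ is Type 1.
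\end{lemma}

\begin{proof}
We use the three colors in $\Z/3$, together with two \textit{private} colors for each direction. This is $2d+3=2k+1$ colors in all.

Define a height function $h$ on the grid by
\[h(x,y)=\begin{cases} j&\text{if }y=T(x,j),\\ j+1&\text{if }T(x,j)<y<T(x,j+2),\end{cases}\]
and let $f(x,y)=y-h(x,y)\in\Z/3$. When $T(x,j)\leq y<T(x,j+2)$, give the vertical edge from $(x,y)$ to $(x,y+1)$ the color $y-j+1\in\Z/3$. By (S3) and \eqref{eq:cong}, both $f$ and these edge colors are $L$-periodic. We make three observations.

\begin{enumerate}
\item[(a)] \textit{The vertical edges at any vertex have the two colors in $\Z/3$ other than its value of $f$.} Indeed, at a step the lower and upper edges have colors $f+2$ and $f+1$, and at any other vertex they have colors $f+1$ and $f+2$.

\item[(b)] \textit{A step has the same value of $f$ as each of its horizontal neighbors.} Indeed, let $y=T(x,j)$ and $x'=x\pm e_i$. By (S1) we have $T(x',j-1)<y<T(x',j+1)$, so $h(x',y)=j=h(x,y)$.

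\item[(c)] \textit{Two adjacent vertices, neither of which is a step, have different values of $f$.} Vertical neighbors of this kind have the same height, so for them the claim is clear. For horizontal neighbors $(x,y)$ and $(x',y)$, suppose $T(x,j)<y<T(x,j+2)$. Then (S1) gives $T(x',j-1)<y<T(x',j+3)$. As $(x',y)$ is not a step, $h(x',y)\in\{j,j+2\}$, whereas $h(x,y)=j+1$.
\end{enumerate}

For each step $(x,y)$ of direction $i$, call the edge from $(x,y)$ to $(x+e_i,y)$ \textit{borrowed}, and call its two ends \textit{special}. Suppose an end of the borrowed edge of the step $(x,y)$ is equal or adjacent to an end of the borrowed edge of the step $(x',y')$. Then $x-x'\in N$ and $|y-y'|\leq1$, so the two steps are equal by (S2). Thus the borrowed edges form an induced matching in the grid, and hence also in $G$.

Give each borrowed edge the common value of $f$ at its ends, which exists by (b). Give each vertex which is not special its value of $f$. Every step is special, so by (a) and (c) there are no conflicts so far.

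It remains to color the special vertices and the horizontal edges which are not borrowed. Fix an $i$-row $C$ of $G$. List its edges in cyclic order, and replace each borrowed edge in this list by its two ends, in the order in which they are met. The length of the new cyclic list is $|C|$ plus the number of steps of direction $i$ in $C$, which is even. Color its entries alternately with the two private colors of direction $i$.

Doing this for all rows colors each remaining element exactly once. Two entries of one list are adjacent or incident in $G$ only if they are consecutive in the list. Entries from different $i$-rows are never adjacent or incident, since these rows are disjoint and the borrowed edges form an induced matching. Finally, different directions use different colors. We therefore have a total coloring.
\end{proof}

We now obtain staircases by rounding a linear function, and use the freedom in the rounding to meet the parity condition. Denominators are always taken in lowest terms.

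\begin{prop}\label{prop:main}
Suppose there is an admissible form $\alpha\cdot x+\beta y$ with $\beta>0$ and $|\alpha_i|<1$ for all $i$, which satisfies the following conditions.
\begin{enumerate}
\item $|j-\alpha\cdot z|\geq3\beta$ for every nonzero $(z,j)\in J$ with $z\in N$.
\item Each $\alpha_i$ has denominator at least $6d/\beta$.
\item If $d\geq2$, then $\beta\ord(b)\geq4d$, and $2/\beta$ has distance at least $1/3$ from $\Z$.
\end{enumerate}
Then $G$ is Type 1.
\end{prop}

\begin{proof}
For $(x,j)\in J$, let $t(x,j)=(j-\alpha\cdot x)/\beta$. The action of $(z,y)\in L$ increases $t$ by exactly $y$. In particular, the fractional part of $t$ is constant on $L$-orbits.

On each $L$-orbit we will choose either $T=\lfloor t\rfloor$ or $T=\lfloor t\rfloor+1$. In the second case we say the corresponding step is \textit{raised}. Any such choice satisfies (S3). Moreover, if one value of $t$ exceeds another by at least 3, then the first value of $T$ exceeds the second by at least 2. Thus condition 1 gives (S2). It also gives (S1), since $t(x\pm e_i,j+1)-t(x,j)=(1\mp\alpha_i)/\beta$ is positive. So every choice yields a staircase. Raising a step moves it by $b$, and so does not change its column or its sheets. We start with no steps raised.

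Let $m=\ord(b)$. The elements of $L$ of the form $(0,y)$ are the multiples of $(0,m)$, which acts on $J$ by adding $\beta m$ to $j$. Each column therefore contains exactly $\beta m/2$ steps. By \eqref{eq:adm}, $\beta m/2\equiv dm\pmod2$. Summing over the columns,
\begin{equation}\label{eq:count}
\text{the number of steps in $A$ is congruent to $dn$ modulo 2.}
\end{equation}

We first choose the directions. Split $[0,1/3)$ into half-open intervals $I_1,\ldots,I_d$ of length $1/(3d)$. If the fractional part of $t$ at a step lies in $I_i$, call the step \textit{reserved} and permanently give it direction $i$. For the moment, give all other steps direction 1. Call an $i$-row or an $i$-sheet \textit{wrong} if its size and its number of steps of direction $i$ have different parities. For each $i$ the $i$-sheets partition $A$, so by \eqref{eq:count} the total number of wrong sheets is even.

If $d=1$ there is only one sheet, so it is not wrong. Suppose $d\geq2$. Consecutive steps in a column have values of $t$ differing by $2/\beta$, so by condition 3 they are not both reserved. Also by condition 3, each column has at least $2d$ steps. In each column we can therefore select distinct unreserved steps, one for each $i=2,\ldots,d$. Changing the direction of the step selected for $i$ from 1 to $i$ changes the status of exactly two sheets, namely the 1-sheet and the $i$-sheet containing the column. Regard this step as an edge between those two sheets. In the resulting multigraph, all the sheets through a given vertex of $G$ lie in one component. Adjacent vertices of $G$ share a sheet and $G$ is connected, so the multigraph is connected. By Lemma \ref{lem:join}, we can change the directions of some selected steps so that no sheet is wrong.

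We next choose which steps to raise. Let $C$ be an $i$-row, and $(x,y)$ a grid vertex whose image lies in $C$. Let $D$ be the denominator of $\alpha_i$. The numbers
\[t(x+2re_i,j),\qquad r\in\Z,\quad j\equiv\sigma(x)\pmod 2,\]
form a coset of $\frac2\beta(\Z+\alpha_i\Z)=\frac{2}{\beta D}\Z$. By condition 2 their spacing is at most $1/(3d)$, so one of them lies in $y+I_i$. Thus $C$ contains a reserved step of direction $i$. Select one such step in each $i$-row $C$. Raising it moves it from $C$ to $C+b$.

Now fix an $i$-sheet. It is not wrong, so it contains an even number of wrong $i$-rows. Translation by $b$ permutes its $i$-rows transitively, so joining each $C$ to $C+b$ makes them into a connected multigraph. By Lemma \ref{lem:join}, we can raise some of the selected steps so that none of these rows is wrong. This affects no other row's status. Do the same in every sheet, and apply Lemma \ref{lem:color}.
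\end{proof}

We can now prove the first of our theorems.

\begin{proof}[Proof of Theorem \ref{th:generic}]
Rename the generators $a_1,\ldots,a_d,b$. If $R\geq2$, then these elements and their inverses are all distinct, as required in Section \ref{sec:prelim}.

Choose $\alpha^*\in(0,1)^d$ with $1,\alpha_1^*,\ldots,\alpha_d^*$ linearly independent over $\mathbb{Q}$. As $N$ is finite, there is a $c>0$ with $|j-\alpha^*\cdot z|\geq c$ for all nonzero $(z,j)\in J$ with $z\in N$. Choose $0<\beta^*<c/3$ with $2/\beta^*\in\Z+\frac12$. Let $U$ be a small open neighborhood of $(\alpha^*,\beta^*)$. Then every rational point $(\alpha,\beta)\in U$ has $|\alpha_i|<1$ and $\beta>\beta^*/2$, and satisfies condition 1 and the second half of condition 3 of Proposition \ref{prop:main}. It also satisfies condition 2, since the denominators of rationals approaching the irrational number $\alpha_i^*$ tend to infinity. All of these choices depend only on $k$.

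The coefficient vectors of the admissible forms make up the set $(3,\ldots,3,6d+4)+12L^*$. By Lemma \ref{lem:dense}, this set meets $U$ once $R$ is large enough. Since $\ord(b)>R$, taking $R\geq8d/\beta^*$ gives the first half of condition 3 as well, and the proposition applies.
\end{proof}

\begin{corollary}\label{cor:random}
Fix $k\geq2$, and choose $s_1,\ldots,s_k\in\Z/n$ independently and uniformly. Then $C_n(s_1,\ldots,s_k)$ is $2k$-regular and Type 1 with probability $1-O(1/n)$.
\end{corollary}

\begin{proof}
Each of the fewer than $(2R+1)^k$ relations forbidden in Theorem \ref{th:generic} holds with probability at most $R/n$. If none of them holds, apply the theorem to each connected component.
\end{proof}

\subsection{Examples of Type 2}

The hypothesis on relations in Theorem \ref{th:generic} cannot simply be dropped, as the circulant $C_{4k}(1,3,\ldots,2k-1)=K_{2k,2k}$ is Type 2. Disjoint unions of copies of $K_{4,4}$ are also circulants, so connectedness is needed in Theorem \ref{th:four}.

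Theorem \ref{th:four} has no analogue in degree two or three. A cycle is Type 1 only when its length is a multiple of 3, and the M\"obius ladders $C_{2m}(1,m)$ are all Type 2 \cite{CH}.

\subsection{Open problems}

The known exceptions in degree four are very small, so the bound in Theorem \ref{th:four} is presumably far from the truth.

\begin{prob}
Which connected 4-regular Cayley graphs of finite abelian groups are Type 2?
\end{prob}

In higher degrees, several independent short relations can hold at once, and our analysis in Section \ref{sec:four} does not cover this.

\begin{prob}
Let $\Delta\geq5$. Are all but finitely many connected $\Delta$-regular Cayley graphs of finite abelian groups Type 1?
\end{prob}


\section{Degree four}\label{sec:four}

This section proves Theorem \ref{th:four}. Throughout, $G=\Cay(A,S)$ is connected and 4-regular, and $n=|A|$. The main case is $S=\{\pm a,\pm b\}$, which we divide according to a shortest relation $pa+qb=0$. Proposition \ref{prop:main} will handle everything except relations with $|p/q|\in\{1/2,1,2\}$ and relations saying that one generator has small order. We color these two families directly.

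\subsection{Large cyclic quotients}

The second case of the following lemma also follows from the result of Campos and de Mello \cite{CM}. We include a short proof for completeness.

\begin{lemma}\label{lem:cyclic}
Let $S=\{\pm a,\pm b\}$. Suppose there is a homomorphism $\pi:A\to\Z/m$ with $m\geq20$, $\pi(a)=1$, and $\pi(b)\in\{1,2\}$. Then $G$ is Type 1.
\end{lemma}

\begin{proof}
Note that $m$ is a sum of 5's and 6's.

First suppose $\pi(b)=1$. By concatenating copies of the sequences
\[(12,\ 34,\ 15,\ 23,\ 45)\qquad\text{and}\qquad(12,\ 34,\ 15,\ 23,\ 14,\ 35),\]
form a cyclic sequence $(B_r)_{r\in\Z/m}$ of 2-element subsets of $\{1,\ldots,5\}$. For every $r$ we have $B_r\cap B_{r+1}=\emptyset$ and $B_{r-1}\neq B_{r+1}$. When $\pi(g)=r$, give the edge $\{g,g+a\}$ the smaller color in $B_r$, give $\{g,g+b\}$ the larger one, and give $g$ the unique color outside $B_{r-1}\cup B_r$. Then $g$ and its four edges have distinct colors. Adjacent vertices have distinct colors because $B_{r-1}\neq B_{r+1}$.

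Now suppose $\pi(b)=2$. By concatenating copies of the arrays
\[\begin{pmatrix}0&2&4&1&3\\1&3&0&2&4\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}0&1&3&0&1&3\\2&4&2&4&2&4\end{pmatrix},\]
form a cyclic array of length $m$, with upper entries $c_r$ and lower entries $c_r'$. For every $r$, the five colors $c_{r-1},c_r,c_{r+1},c_{r-1}',c_r'$ are distinct. When $\pi(g)=r$, give $g$ the color $c_r$, give $\{g,g+a\}$ the color $c_r'$, and give $\{g,g+b\}$ the color $c_{r+1}$. Then $g$ and its four edges have the five colors just listed. The neighbors of $g$ have colors $c_{r\pm1}$ and $c_{r\pm2}$, and these differ from $c_r$ since any three consecutive upper entries are distinct.
\end{proof}

\subsection{Generators of small order}

In this subsection, suppose $S=\{\pm a\}\sqcup S'$ with $|S'|=2$. Thus $S'$ is either an inverse pair or a pair of involutions. Let $H=\langle S'\rangle$, $q=|H|$, and $m=n/q$. In both cases $\Cay(H,S')$ is a cycle of length $q$. Our goal is the following.

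\begin{lemma}\label{lem:small}
If $q\neq11$ and $m\geq2q+11$, then $G$ is Type 1.
\end{lemma}

The value $q=11$ is omitted only because Proposition \ref{prop:main} will cover it.

Consider the \textit{cylinder} $\Z\times H$, in which each \textit{layer} $\{r\}\times H$ is a copy of $\Cay(H,S')$, and $(r,h)$ is joined to $(r+1,h)$. The homomorphism $(r,h)\mapsto ra+h$ is a covering map onto $G$. Its kernel is generated by $(m,\tau)$, where $\tau=-ma\in H$. We therefore need a total 5-coloring of the cylinder which is invariant under translation by $(m,\tau)$.

A \textit{word} is a proper vertex coloring of $\Cay(H,S')$ with colors from $\{1,2,3,4\}$. It is \textit{rainbow} if any three consecutive vertices have distinct colors. A \textit{block of height $\ell$} is a total coloring, with colors from $\{1,\ldots,5\}$, of the graph induced on $\ell$ consecutive layers, in which the color 5 is not used on any vertex of the bottom or top layer, or on any edge meeting these layers. The vertex colors on these two layers are the \textit{bottom word} and \textit{top word} of the block.

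Call two words \textit{compatible} if they differ at every vertex. If the top word of one block is compatible with the bottom word of another, we can \textit{stack} them, giving all the edges between them the color 5.

We will need one block of even height and one of odd height. The first is a total 4-coloring of a prism, as studied by Chetwynd and Hilton \cite{CH}.

\begin{lemma}\label{lem:even}
For every rainbow word $w$, there is a block of height 2 whose bottom word is $w$ and whose top word is a translate of $w$ by an element of $H$.
\end{lemma}

\begin{proof}
Number the vertices around the cycle by $i\in\Z/q$. In the bottom layer, color the vertex $i$ with $w_i$ and the edge $\{i,i+1\}$ with $w_{i+2}$. In the top layer, color the vertex $i$ with $w_{i+2}$ and the edge $\{i,i+1\}$ with $w_{i+1}$. In each layer, the vertex $i$ and its two edges now use the three colors $w_i,w_{i+1},w_{i+2}$. Give the fourth color to the edge joining the two copies of $i$.

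The top word is $w$ rotated by two places. This rotation is a translation of $H$: by $\pm2b$ if $S'=\{\pm b\}$, and by the sum of the two involutions otherwise.
\end{proof}

\begin{table}[ht]
\centering
\[
\begin{array}{ccc}
4_3&2_4&3_2\\
\mathit1&\mathit1&\mathit1\\
2_4&5_2&4_5\\
\mathit3&\mathit3&\mathit3\\
4_1&2_4&1_2\\ \hline
2&3&4
\end{array}
\qquad\quad
\begin{array}{ccccccc}
1_4&2_3&1_4&3_2&4_3&2_4&3_2\\
\mathit3&\mathit1&\mathit2&\mathit1&\mathit1&\mathit1&\mathit1\\
2_4&3_5&4_3&2_5&3_4&5_2&4_5\\
\mathit1&\mathit2&\mathit1&\mathit4&\mathit2&\mathit3&\mathit3\\
4_3&1_4&3_2&1_3&4_1&2_4&1_2\\ \hline
2&3&4&2&1&3&4
\end{array}
\qquad\quad
\begin{array}{cccc}
2_3&4_1&2_4&3_1\\
\mathit4&\mathit2&\mathit3&\mathit2\\
1_5&3_4&1_5&4_3\\
\mathit2&\mathit1&\mathit2&\mathit1\\
4_3&2_5&4_3&2_5\\
\mathit1&\mathit4&\mathit1&\mathit4\\
3_2&1_5&2_3&1_5\\
\mathit4&\mathit3&\mathit4&\mathit2\\
2_1&4_2&3_1&4_3\\ \hline
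1&3&4&2
\end{array}
\]
\caption{Blocks of odd height for $q=3$, $7$, and $4$. An entry $c_e$ is a vertex of color $c$ whose edge to the right, read cyclically, has color $e$. Italic entries are the colors of the edges between layers. Below each line is a rainbow word compatible with both the bottom and the top word of the block.}
\label{tab:odd}
\end{table}

\begin{lemma}\label{lem:odd}
If $q\notin\{5,11\}$, there is a rainbow word $w$ and a block of height 3 or 5 whose bottom and top words are both compatible with $w$.
\end{lemma}

\begin{proof}
For $q=3,7,4$, see Table \ref{tab:odd}. If $4\mid q$, repeat the third array around the cycle. The first two arrays have identical last columns, and the words below them both begin with $2,3$ and end with $3,4$. Copies of these two arrays can therefore be concatenated in any order, and the word below the result is still rainbow. This handles every sum of 3's and 7's, that is, every $q\geq3$ other than $4,5,8$, and $11$.
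\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:small}]
First suppose $q\neq5$. Let $w$ and the block $Q$ be given by Lemma \ref{lem:odd}, and let $P$ be the block given by Lemma \ref{lem:even} for $w$.

Let $V=\{1,(12)(34),(13)(24),(14)(23)\}$. The abelian group $H\times V$, which we write multiplicatively in this proof, acts on words and blocks: $H$ translates the layers within themselves and $V$ permutes the colors. The top word of $P$ is $\rho w$ for some $\rho\in H$. Let $U=S'\cup(V\setminus\{1\})$, viewed as a subset of $H\times V$. Then every word $w'$ is compatible with $uw'$ for every $u\in U$.

For any $\ell\geq q+2$, each element of $H$ is a product of exactly $\ell$ elements of $U$. Indeed, it is a product of at most $q$ elements of $S'$, and the identity is a product of any prescribed number $\geq2$ of elements of $V\setminus\{1\}$.

If $m$ is even, write $m=2r$. If $m$ is odd, write $m$ as $2r$ plus the height of $Q$. In either case $r-1\geq q+2$. We can thus choose $u_0,\ldots,u_{r-1}$ with product $\tau\rho^{-r}$, all belonging to $U$, except that $u_0=1$ when $m$ is odd. Let $g_0=1$ and $g_{i+1}=u_i\rho g_i$, so that $g_r=\tau$.

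Stack the blocks $g_0P,\ldots,g_{r-1}P$ in this order, inserting $\rho Q$ between the first two when $m$ is odd. The top word of $g_iP$ is $\rho g_iw$, and the bottom word of $g_{i+1}P$ is $u_i\rho g_iw$. These are compatible when $u_i\in U$. When $u_0=1$, the two words for $i=0$ both equal $\rho w$, which is compatible with both words of $\rho Q$. We obtain a block of height $m$ with bottom word $w$, whose top word is compatible with $g_rw=\tau w$. Its translates by the multiples of $(m,\tau)$ can therefore be stacked to give the required coloring of the cylinder.

Now suppose $q=5$. Identify $H$ with $\Z/5$ so that $S'=\{\pm1\}$, and also use $\Z/5$ as the set of colors. As $m\geq4$, every residue modulo 5 is a sum of $m$ terms from $\{1,3\}$. So there is a sequence $(c_r)_{r\in\Z}$ in $\Z/5$ with $c_{r+1}-c_r\in\{1,3\}$ and $c_{r+m}=c_r-\tau$ for all $r$. Give the vertex $(r,h)$ the color $h+c_r+4$, and the edge from $(r-1,h)$ to $(r,h)$ the color $h+c_r$. Give the edge from $(r,h)$ to $(r,h+1)$ the color $h+c_r+2$ if $c_{r+1}-c_r=3$, and $h+c_r+3$ otherwise.

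After subtracting $h+c_r$, the vertex $(r,h)$ has color 4. Its edges to other layers and its edges within its layer have colors $\{0,3\}$ and $\{1,2\}$ in the first case, and $\{0,1\}$ and $\{2,3\}$ in the second. The colors of adjacent vertices differ by $\pm1$ or $\pm3$. So this is a total coloring, and it is invariant under $(m,\tau)$.
\end{proof}

\subsection{Other relations}

In this subsection, suppose $S=\{\pm a,\pm b\}$ and $n\geq10^{14}$. We use the notation of Section \ref{sec:prelim} with $d=1$ and $a_1=a$. Let $v=(p,q)$ be a nonzero element of $L$ of least sup norm. By Minkowski's convex body theorem, applied to the square $[-\sqrt n,\sqrt n]^2$,
\[|p|,|q|\leq\sqrt n.\]
By replacing $a$ or $b$ with its inverse, or exchanging the two, we may change the sign of $p$ or $q$, or exchange $p$ and $q$. We call this \textit{relabeling}.

For $d=1$, condition \eqref{eq:adm} reads $\lambda(x,y)\equiv3x-2y\pmod{12}$. The next lemma shows that we only need to arrange this at $v$.

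\begin{lemma}\label{lem:line}
Suppose $q\neq0$, and there are reals $\alpha_0$ and $\beta_0\geq1/100$ such that $p\alpha_0+q\beta_0$ is an integer congruent to $3p-2q$ modulo 12, and
\begin{equation}\label{eq:margin}
3\beta_0+\tfrac1{200}\leq\min\{2|\alpha_0|,\,1-|\alpha_0|\}.
\end{equation}
Then $G$ is Type 1.
\end{lemma}

\begin{proof}
By minimality, $v$ is not a proper multiple of an element of $L$, so it extends to a basis $v,v'$ of $L$, with determinant $\pm n$. For $s\in\R$, consider the form with coefficients
\[(\alpha,\beta)=(\alpha_0-sq,\ \beta_0+sp).\]
Its value at $v$ does not depend on $s$, and its value at $v'$ is a constant plus $\pm sn$. It is therefore admissible exactly when $s$ lies in a certain coset of $\frac{12}n\Z$.

Take two consecutive elements of this coset with $|s|\leq12/n$. For both of them, each coordinate of $(\alpha,\beta)$ is within $12/\sqrt n<10^{-3}$ of the corresponding coordinate of $(\alpha_0,\beta_0)$. The two values of $\alpha$ are distinct, since $q\neq0$, and they differ by at most $12/\sqrt n<700^{-2}$. So one of them has denominator greater than 700. Use the corresponding form.

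We have $\beta\geq0.009$, so $6/\beta<700$ and condition 2 of Proposition \ref{prop:main} holds. From \eqref{eq:margin} we get $3\beta\leq\min\{2|\alpha|,1-|\alpha|\}$, and in particular $|\alpha|<1$. For a nonzero $(z,j)\in J$ with $z\in N$, the quantity $|j-\alpha z|$ is at least 2 if $z=0$, at least $1-|\alpha|$ if $z=\pm1$, and at least $\min\{2|\alpha|,2-2|\alpha|\}$ if $z=\pm2$. This gives condition 1. Condition 3 is vacuous, so the proposition applies.
\end{proof}

\begin{lemma}\label{lem:arith}
If $pq\neq0$ and $|p/q|\notin\{1/2,1,2\}$, then $G$ is Type 1.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:line} with $\beta_0=1/100$. For this value, \eqref{eq:margin} holds whenever $1/26\leq|\alpha_0|\leq25/26$. So it suffices, after relabeling, to find an integer $\ell\equiv3p-2q\pmod{12}$ for which $\alpha_0=(\ell-q/100)/p$ lies in this range.

Start by relabeling so that $p>q\geq1$. By hypothesis $p\neq2q$. If $p\geq13$, the possible values of $\alpha_0$ form an arithmetic progression with difference at most $12/13$, so one of them lies in $[1/26,25/26]$.

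Suppose $p\leq12$. It is now enough to arrange $0<|\ell|<|p|$, since then $|\alpha_0|$ lies between $0.88/12$ and $1-0.88/12$.

If $p$ is odd, changing its sign changes $3p-2q$ by 6 modulo 12. Thus any odd $\ell\equiv q\pmod3$ can be used, and we take $\ell\in\{-1,1,3\}$. This works whenever $p\geq5$, or $p=3$ and $3\nmid q$, and so covers all our pairs with $p$ odd. Note that this argument does not require $p>q$.

If $p$ is even, then $p\geq4$, and we take $\ell\in\{-4,-2,0,2,4,6\}$. For $(p,q)=(4,1)$ we get $\ell=-2$. For $p=6$ and $q=1,2,4,5$ we get $\ell=4,2,-2,-4$ respectively. For $p\geq8$ we fail only if $\ell=0$. The pairs left over are
\[(4,3),\quad(8,6),\quad(10,3),\quad(10,9).\]
Exchange $p$ and $q$ in these. The pairs $(3,4)$, $(3,10)$, and $(9,10)$ are covered by the previous paragraph, and for $(6,8)$ we can take $\ell=2$.
\end{proof}

\subsection{Combining the cases}

\begin{proof}[Proof of Theorem \ref{th:four}]
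Let $n\geq10^{14}$. The number of involutions in $S$ is even, and it is not 4, since that would give $n\leq16$. If it is 2, then Lemma \ref{lem:small} applies with $q=4$. So assume $S=\{\pm a,\pm b\}$, and let $v=(p,q)$ be as in the previous subsection. By Lemma \ref{lem:arith}, two cases remain.

First suppose $pq\neq0$ and $|p/q|\in\{1/2,1,2\}$. After relabeling, the relation given by $v$ is $q(b-ca)=0$, with $c\in\{1,2\}$ and $0<q\leq\sqrt n$. The quotient $A/\langle b-ca\rangle$ is generated by the image of $a$, and its order is at least $n/q\geq\sqrt n\geq20$. So Lemma \ref{lem:cyclic} applies.

Finally suppose $pq=0$. After relabeling, $v=(0,q)$ with $q>0$, and $q=\ord(b)$ by minimality. If $q<100$ and $q\neq11$, then $n/q\geq2q+11$, and Lemma \ref{lem:small} applies. Otherwise, we use Lemma \ref{lem:line} with $\alpha_0=1/3$ and $\beta_0=\ell/q$, where $\ell\equiv-2q\pmod{12}$. If $q=11$, take $\ell=2$. If $q\geq100$, the possible values of $\beta_0$ have spacing at most $0.12$, so we can take $\beta_0\in[0.01,0.13]$. In both cases $1/100\leq\beta_0\leq2/11$, so \eqref{eq:margin} holds and $G$ is Type 1.
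\end{proof}


\end{document}
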